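# Exact conditions for network nonlocality with tripartite sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent tripartite sources can feed two central nodes (closed network) or one (open network). For qubits and Bell-state measurements, Chakrabarty and Kundu showed that a Svetlichny violation suffices to violate a closed-network inequality, and that a Mermin violation is needed to violate an open-network inequality. We give conditions that are both necessary and sufficient, allowing arbitrary measurements and any number of sources. The closed network with two dichotomic settings per end node can be nonlocal exactly when the end node steers the central nodes, provided that it can leave them with distillable entanglement. Every three-qubit state that violates the Svetlichny inequality meets this proviso, and it cannot be dropped. For noisy GHZ sources the critical visibility is exactly $1/(2\sqrt2-1)$ with two settings and exactly $1/3$ with any number, compared with $1/\sqrt2$ for the earlier test. In any dimension, the open-network inequality can be violated exactly when the source violates the Mermin inequality. With a central qubit, the open network itself can be nonlocal exactly when the end nodes steer that qubit. We also extend the parity bound of the closed network to every dimension.

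## I. Introduction

Bell's theorem concerns particles that come from one source [2]. In a quantum network they come from several, and the classical model has one independent hidden variable for each [3,4]. A node that is connected to many sources can measure its particles jointly, and it need not have an input. A basic problem is to identify the property of a single source that makes the network nonlocal.

For bipartite sources around one central node, much is known. Every full-correlation Bell violation gives a network violation when the central node has an input [5]. A joint measurement can reveal nonlocality that one copy lacks [6,7]. For a central qubit, a theorem of Plávala, Gühne and Quintino [8], combined with the correspondence between incompatibility and steering [9], shows that steering is enough.

Tripartite sources allow two separated central nodes to share every source [10]. Chakrabarty and Kundu [1] compared this closed wiring with the open wiring, which has one central node and two end nodes per source. They used two three-qubit sources, Bell-state measurements and one inequality for each wiring. They proved that Svetlichny nonlocality is sufficient in the closed case and that Mermin nonlocality is necessary in the open case. In their setting neither implication can be reversed. Table I compares these works with ours.

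**Table I.** Conditions on one source that imply network nonlocality or follow from it.

| Reference | Central nodes | Result |
|---|---|---|
| Tavakoli *et al.* [5] | one, with input | full-correlation Bell violation is sufficient |
| Plávala *et al.* [8] | one, holding qubits | steering is sufficient; no bound on the number of sources |
| Chakrabarty and Kundu [1] | one or two, Bell-state measurements | Svetlichny is sufficient (closed); Mermin is necessary (open) |
| This work | one or two, no input, any measurement | necessary and sufficient conditions; exact visibilities |

The question we address is therefore the following. *Which property of one tripartite source is equivalent to nonlocality of the network, when the central measurements and the number of sources are free?*

Our main result is that this property is steering, in the direction fixed by the wiring. In the closed network the end node must steer the pair of central nodes (Theorem 2). This is proved for two dichotomic settings in any dimension, whenever the end node can leave the central nodes with distillable entanglement. It gives exact noise thresholds, optimal over all inequalities. In the open network with a central qubit, the two end nodes must steer that qubit (Theorem 4).

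Three further results complete the picture. Central nodes without input inherit every Bell violation in which they are treated as one party (Theorem 1). The Mermin condition of Ref. [1] becomes an equivalence in any dimension (Theorem 3). The Svetlichny condition and the parity bound of Ref. [1] also hold in any dimension (Theorem 5).

Section II fixes the notation. Sections III and IV treat the closed and the open network, Sec. V the parity effect, and Sec. VI concludes. All proofs are analytical and are given in the appendices.

## II. Preliminaries

### A. Nonlocality and steering of a single state

Let $\rho$ be a finite-dimensional state of three parties $A,B,C$. A dichotomic observable is a Hermitian operator of norm at most one, that is, a two-outcome POVM. We use

$$M=A_0B_0C_1+A_0B_1C_0+A_1B_0C_0-A_1B_1C_1$$

and the operator $M'$ in which all settings are exchanged. The Mermin value $\mathcal M(\rho)$ is the maximum of $|\langle M\rangle|$, with local bound 2 [11]. The Svetlichny value $\mathcal S(\rho)$ is the maximum of $|\langle M+M'\rangle|$, with bound 4 [12]. We write $\mathcal C(\rho)$ for the maximal CHSH value between $B$ and the pair $AC$ treated as one party. All three maxima run over all dichotomic observables, whereas Ref. [1] uses traceless qubit observables.

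The wiring splits a source into end particles and a central part $K$. In the closed network the end particle is $B$ and $K=AC$. In the open network the end particles are $A,B$ and $K=C$. Let $y$ collect the settings and $b$ the outcomes on the end particles, with effects $E_{b|y}$. These prepare the assemblage

$$\eta_{b|y}=\mathrm{Tr}_{\rm end}[E_{b|y}\,\rho]$$

on $K$. A deterministic strategy $\lambda$ assigns an outcome to each setting of each end node separately, and $D_\lambda(b|y)\in\{0,1\}$ is its response. The assemblage is *unsteerable* [13] if

$$\eta_{b|y}=\sum_\lambda D_\lambda(b|y)\,\eta_\lambda,\qquad \eta_\lambda\ge0. \tag{1}$$

Otherwise the end nodes *steer* $K$.

Our examples are the three-qubit states

$$\rho_v=v|\psi\rangle\langle\psi|+(1-v)\,\mathbb 1/8, \tag{2}$$

in particular with $|\mathrm{GHZ}\rangle=(|000\rangle+|111\rangle)/\sqrt2$ and $|W\rangle=(|001\rangle+|010\rangle+|100\rangle)/\sqrt3$.

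### B. Networks and $n$-locality

There are $n$ independent sources, each with its own end nodes. In the closed network Alice receives all particles $A$ and Charlie all particles $C$. In the open network Charlie is the only central node. Central nodes have no input, and $k$ denotes their joint outcome. We speak of a *star* when one node holds the whole of $K$ for every source.

Classically, two central nodes that see the same sources act as one [1, Lemma 1]. Absorbing the randomness of the end nodes into the sources, the $n$-local correlations are

$$p(k,\mathbf b|\mathbf y)=\sum_{\boldsymbol\lambda}r(k|\boldsymbol\lambda)\prod_{i=1}^n q_i(\lambda_i)\,D_{\lambda_i}(b_i|y_i). \tag{3}$$

All other correlations are *network nonlocal*.

An effect $G$ of the central nodes *heralds* the table

$$p_G(\mathbf b|\mathbf y)=\mathrm{Tr}\Big[G\bigotimes_i\eta_{b_i|y_i}\Big].$$

A table is *local* if it is a nonnegative combination of the products $\prod_iD_{\lambda_i}(b_i|y_i)$. Local tables form a closed convex cone. If some outcome heralds a nonlocal table, the correlations are *Bell nonlocal*. They then escape Eq. (3) even with correlated hidden variables, and in particular they are network nonlocal [7].

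**Lemma 1.** *If the assemblages of all sources are unsteerable, the network is $n$-local. The closed network is also $n$-local if the partial transposes on $C$ of all assemblages are unsteerable.*

The first statement is standard. Both are proved in Appendix A.

### C. Measurement classes

All nodes may use arbitrary POVMs, with finitely many settings and outcomes. Different end nodes may use different measurements. In the closed network Alice and Charlie measure separately and do not communicate.

The inequalities of Ref. [1] use two signs $f_0,f_1$ computed from $k$:

$$|I|^{1/n}+|J|^{1/n}\le1,\qquad I=\Big\langle f_0\prod_iU_0^{(i)}\Big\rangle,\quad J=\Big\langle f_1\prod_iU_1^{(i)}\Big\rangle. \tag{4}$$

In the closed network $U_0=(B_0+B_1)/2$ and $U_1=(B_0-B_1)/2$. In the open network $U_0=(A_0B_0-A_1B_1)/2$ and $U_1=(A_0B_1+A_1B_0)/2$. We write $\mathcal N_{\rm c}^{(n)}(\rho)$ and $\mathcal N_{\rm o}^{(n)}(\rho)$ for the maxima of the left-hand side over all measurements on $n$ copies.

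## III. Closed network and steering

### A. The inequality

We begin with an inequality that applies to both wirings. Take any Bell test on one copy, in which the central parties have joint input $x\in\mathcal X$ and joint outcome $a$. Write its expression as $\sum_x\beta_x$, where

$$\beta_x=\sum_{a,b,y}w(a,b|x,y)\,p(a,b|x,y).$$

After adding a constant we may assume $w\ge0$. Let $\beta_L$ be its maximum over models in which the end nodes are local and the central parties answer jointly. In the network, read the central outcome as $k=(x,a_1,\dots,a_n)$ and put

$$I_x=\sum_{\mathbf a,\mathbf b,\mathbf y}p(x,\mathbf a,\mathbf b|\mathbf y)\prod_iw(a_i,b_i|x,y_i).$$

**Theorem 1.** *Every $n$-local correlation satisfies*

$$\sum_xI_x^{1/n}\le\beta_L. \tag{5}$$

*If one copy of $\rho$ reaches $\beta_Q>\beta_L$, then $n$ copies violate Eq. (5) for all $n>\ln|\mathcal X|/\ln(\beta_Q/\beta_L)$.*

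The proof is in Appendix A. The form of Eq. (5) follows Ref. [5], which treats full-correlation inequalities and uses central inputs to obtain the violation. Here the central nodes draw their settings themselves. This costs a constant factor in $I_x$, which the $n$th root removes.

Consequently every state that is genuinely tripartite nonlocal in Svetlichny's sense makes the closed network nonlocal, whatever the dimension and whichever inequality reveals it.

### B. Steering is necessary and sufficient

Let $R=\mathrm{Tr}_B\,\rho$. For an observable $O$ of $B$, put $\widetilde O=R^{-1/2}\,\mathrm{Tr}_B[O\rho]\,R^{-1/2}$ on the support of $R$. For two dichotomic observables define

$$\kappa_B=\max_\phi\big\|\cos\phi\,\widetilde B_0+i\sin\phi\,\widetilde B_1\big\|. \tag{6}$$

It follows from Refs. [9,14] that they steer $AC$ exactly when $\kappa_B>1$. If $B$ is a qubit, such a pair exists exactly when $\kappa(\rho)>1$, where

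$$\kappa(\rho)^2=\max_{\|u\|=\|w\|=1}\ \sum_{j=1}^3\big|\langle u|\widetilde\sigma_j|w\rangle\big|^2. \tag{7}$$

Both facts are derived in Appendix B.

For more settings we use a *steering witness*. This is a family of Hermitian operators $F_{b|y}$ on $K$ such that

$$F_\lambda:=\sum_{b,y}D_\lambda(b|y)F_{b|y}\ge0\ \text{ for all }\lambda,\qquad \sum_{b,y}\mathrm{Tr}[F_{b|y}\eta_{b|y}]=-\delta<0.$$

Every steerable assemblage has one, by separation from the closed cone (1). We call $\delta$ its *margin* when $\sum_{b,y}\mathrm{Tr}F_{b|y}\,\mathrm{Tr}\,\eta_{b|y}=1$.

**Lemma 2.** *In the star, some effect heralds a nonlocal table in each of the following cases.*

*(a) The end nodes use a pair with $\kappa_B>1$, and $n>\ln2/\ln\kappa_B$.*

*(b) $K$ is a qubit, the assemblage is steerable, and $n$ is suitably chosen. If a witness has margin $\delta$, some $n\le\max(2,\delta^{-5})$ suffices.*

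For one end node per source, the qualitative content of (b) is due to Ref. [8], which builds on Ref. [15]. Our proof in Appendix B keeps their idea of turning the witness into a qubit operator. It allows several end nodes per source and bounds $n$, as asked in Ref. [8].

The effects in Lemma 2 are generally entangled between $A$ and $C$, so the closed network cannot measure them. The missing entanglement has to come from the sources. We call $\rho$ *linked* if some effect $E$ of $B$ leaves a state $\mathrm{Tr}_B[E\rho]$ that is distillable across $A|C$. For three qubits this just means that the state is entangled [16].

**Theorem 2.** *Let $\rho$ be a linked state of any finite dimension.*

*(i) With two dichotomic settings per end node, the closed network can be nonlocal for some $n$ if and only if $B$ can steer $AC$ with two dichotomic measurements. For a qubit $B$ the condition is $\kappa(\rho)>1$.*

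*(ii) With arbitrary settings, the closed network can be nonlocal for some $n$ if $B$ can steer a two-dimensional subspace of $AC$, meaning that $\Pi\eta_{b|y}\Pi$ is steerable for a projector $\Pi$ of rank two. For the states (2) this condition is also necessary.*

*In both cases the correlations can be chosen Bell nonlocal.*

The proof is in Appendix C. Some sources serve only to entangle Alice and Charlie, who distill this entanglement and teleport Charlie's remaining particles to Alice. The protocol needs communication, which the network forbids. However, a nonlocal table cannot be a sum of local ones, so a single branch of the protocol already heralds nonlocality. That branch is a product effect.

Every three-qubit state with $\mathcal S(\rho)>4$ satisfies both conditions of part (i). Indeed, $M+M'=B_0S_0+B_1S_1$, where $S_0,S_1$ are CHSH operators of $A$ and $C$. A violation therefore makes some conditional state of $AC$ violate CHSH, so $\rho$ is linked. It also excludes Eq. (1), which would give a model that is local across $B|AC$.

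### C. Examples

**Corollary 1.** *For noisy GHZ and $W$ sources, the closed network can be nonlocal for some $n$ if and only if $v$ exceeds the exact threshold in Table II.*

**Table II.** Critical visibilities. The entry 0.760 is the numerical value reported in Ref. [1].

| Source | Svetlichny test [1] | Eq. (4), $n=2$ [1] | Two settings, exact | Any settings, exact |
|---|---|---|---|---|
| GHZ | 0.707 | 0.707 | $1/(2\sqrt2-1)\approx0.547$ | $1/3$ |
| $W$ | 0.919 | 0.760 | $21/37\approx0.568$ | not computed |

The derivation is in Appendix D. Reference [1] also found a heralded Mermin violation for three GHZ sources at $v>0.661$. The exact values lie below this too, and no measurement or inequality can lower them.

*GHZ states.* The two-setting threshold needs no distillation. If both central nodes measure in the $n$-qubit GHZ basis, the correlations are Bell nonlocal whenever

$$(2\sqrt2\,v)^n>2\big[(1+v)^n+(1-v)^n\big]. \tag{8}$$

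For large $n$ this holds at every $v>1/(2\sqrt2-1)$.

*An unlinked state.* The hypothesis of Theorem 2 cannot be removed. Consider the state of Ref. [17],

$$\rho_*=\tfrac13|\mathrm{GHZ}\rangle\langle\mathrm{GHZ}|+\tfrac16\,\mathbb 1_B\otimes\big(|01\rangle\langle01|+|10\rangle\langle10|\big)_{AC}.$$

**Proposition 1.** *The state $\rho_*$ has $\kappa=\sqrt2$ and makes the star Bell nonlocal. Yet its closed network is $n$-local for all $n$ and all measurements.*

Separating the central nodes can therefore remove all nonlocality, although it makes no difference classically.

## IV. Open network and Mermin nonlocality

We first determine what the inequality (4) detects in the open wiring.

**Theorem 3.** *For every state and every $n$,*

$$2^{-1/(2n)}\,\frac{\mathcal M(\rho)}2\ \le\ \mathcal N_{\rm o}^{(n)}(\rho)\ \le\ \frac{\mathcal M(\rho)}2. \tag{9}$$

*Hence Eq. (4) can be violated for some $n$ if and only if $\rho$ violates the Mermin inequality. GHZ sources attain the lower bound for odd $n$ and the upper bound for even $n$. For different sources $\rho_i$, the upper bound is $\prod_i[\mathcal M(\rho_i)/2]^{1/n}$.*

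The proof is in Appendix E. The failure of the converse in Ref. [1] is thus a consequence of fixing the measurement and the number of sources.

The theorem also gives a test of the genuine multipartite character of the sources, which Ref. [1] left as a task. Biseparable states have $\mathcal M\le2\sqrt2$ [18], and all states have $\mathcal M\le4$. For two independent sources, a value above $2^{3/4}$ therefore certifies that *both* are genuinely tripartite entangled. Noisy GHZ sources reach $2v$ [1] and pass this test for $v>2^{-1/4}$.

Other inequalities detect more.

**Theorem 4.** *Let $C$ be a qubit, let $A$ and $B$ have any dimension, and fix the measurements of the end nodes. The following are equivalent.*

*(a) The end nodes steer $C$.*

*(b) The open network can be network nonlocal for some $n$.*

*(c) The open network can be Bell nonlocal for some $n$.*

*Given a witness of margin $\delta$, some $n\le\max(2,\delta^{-5})$ suffices.*

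For example, three settings per end node steer noisy GHZ sources for $v>4/9$ (Appendix D). For $4/9<v\le1/2$ the open network can be nonlocal although the source satisfies the Mermin inequality.

## V. Many sources and the parity effect

We return to Eq. (4) in the closed network. Reference [1] proved its parity bound for projective qubit end nodes and asked whether it survives in higher dimension. It does.

**Theorem 5.** *(i) For every state and every $n$,*

$$2^{-1/(2n)}\,\frac{\mathcal S(\rho)}4\ \le\ \mathcal N_{\rm c}^{(n)}(\rho)\ \le\ \frac{\mathcal C(\rho)}2. \tag{10}$$

*(ii) For independent sources of any finite dimension and arbitrary POVMs,*

$$|I|^{1/n}+|J|^{1/n}\le\begin{cases}\sqrt2,& n\text{ even},\\[2pt] 2^{\frac12-\frac1{2n}},& n\text{ odd}.\end{cases}$$

The proof is in Appendix E. The GHZ strategies of Ref. [1] attain both bounds in (ii). They also show that the factor $2^{-1/(2n)}$ in Eq. (10) is optimal for odd $n$. Unlike the qubit bound, part (ii) needs independence: a bit shared by all nodes gives $I=J=1/2$.

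The upper bound in Eq. (10) settles two values that Ref. [1] supported numerically. The state $\cos\alpha|000\rangle+\sin\alpha|111\rangle$ has $\mathcal C/2=\sqrt{1+\sin^22\alpha}$ [19]. The noisy GHZ state with $v\ge1/\sqrt2$ has $\mathcal C/2=\sqrt2\,v$. The two-source strategies of Ref. [1] reach these values, so they are optimal among all POVMs.

## VI. Summary and conclusions

We have replaced one-sided conditions on a tripartite source by equivalences. The open-network inequality detects exactly Mermin nonlocality. The networks themselves detect steering from the end nodes to the central part, under the hypotheses of Theorems 2 and 4. The wiring chooses which steering matters. In the closed wiring it also decides whether the central nodes can act as one, and linked sources guarantee that they can.

These results have limits. They leave the number of sources free, and the protocol behind Theorem 2 is not designed to be efficient. We do not have an exact criterion for unlinked sources, where Proposition 1 shows that steering alone is not the answer. Beyond two dichotomic settings, our sufficient condition uses a qubit or a qubit subspace at the center. Already for the star, the general case is tied to bound entanglement [8], and we do not settle it.

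## Appendix A: Proofs of Lemma 1 and Theorem 1

*Proof of Lemma 1.* Let $\eta^{(i)}_\lambda$ be the hidden states of source $i$, omitting those that vanish, and let $\{G_k\}$ be the central POVM. Put

$$q_i(\lambda)=\mathrm{Tr}\,\eta^{(i)}_\lambda,\qquad r(k|\boldsymbol\lambda)=\mathrm{Tr}\Big[G_k\bigotimes_i\frac{\eta^{(i)}_{\lambda_i}}{q_i(\lambda_i)}\Big].$$

Inserting Eq. (1) gives Eq. (3).

In the closed network $G_k=G_a\otimes G_c$. The probabilities do not change if we transpose Charlie's effects together with all particles $C$. The transposed effects again form a POVM, so the same construction applies. ∎

*Proof of Theorem 1.*

*Step 1: the local bound.* Define

$$m_x(\lambda)=\max_a\sum_{b,y}w(a,b|x,y)D_\lambda(b|y)\ge0.$$

For fixed $\lambda$ the central parties may choose the best $a$ for each $x$, so $\sum_xm_x(\lambda)\le\beta_L$. Insert Eq. (3) into $I_x$ and use $\sum_{\mathbf a}r(x,\mathbf a|\boldsymbol\lambda)\le1$. This gives

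$$I_x\le\prod_i\sum_\lambda q_i(\lambda)\,m_x(\lambda).$$

By the inequality of arithmetic and geometric means, $I_x^{1/n}\le\frac1n\sum_{i,\lambda}q_i(\lambda)m_x(\lambda)$. Summing over $x$ proves Eq. (5).

*Step 2: the quantum value.* Each central node draws one of its settings uniformly at random. It measures all its particles with this setting and outputs the setting and the results. This is one fixed POVM. It gives $I_x=\beta_x^n/|\mathcal X|$, so the left-hand side of Eq. (5) equals $|\mathcal X|^{-1/n}\beta_Q$. ∎

## Appendix B: The steering criterion and proof of Lemma 2

*Derivation of the criterion.* We use the following theorem [14, Proposition 2 and its proof]. Two dichotomic POVMs are jointly measurable if they cannot violate the CHSH inequality with any state and any pair of projective qubit observables on the other side.

Commuting observables give no violation, so we may take the other pair to be $\cos\phi\,\sigma_1\pm\sin\phi\,\sigma_2$. Half the CHSH operator for $\widetilde B_0,\widetilde B_1$ is then

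$$\cos\phi\,\sigma_1\otimes\widetilde B_0+\sin\phi\,\sigma_2\otimes\widetilde B_1 .$$

It is block off-diagonal, with blocks $\cos\phi\,\widetilde B_0\mp i\sin\phi\,\widetilde B_1$. If $\kappa_B\le1$, the two POVMs therefore have a joint POVM $\{G_\lambda\}$, and $\eta_\lambda=R^{1/2}G_\lambda R^{1/2}$ satisfies Eq. (1). If $\kappa_B>1$, the assemblage is steerable by Lemma 2(a) and Lemma 1.

Now let $B$ be a qubit. Since $\kappa_B$ is convex in each observable, it suffices to consider $B_y=\pm\mathbb 1$ or $B_y=\mathbf b_y\cdot\boldsymbol\sigma$ with unit $\mathbf b_y$. If one observable is $\pm\mathbb 1$, then $\kappa_B\le1$. Otherwise $\cos\phi\,\mathbf b_0+i\sin\phi\,\mathbf b_1$ runs over all unit vectors of $\mathbb C^3$. Maximizing over it with the Cauchy–Schwarz inequality gives Eq. (7).

*Proof of Lemma 2(a).* We use a complex product in the style of Mermin [11] and a GHZ-type effect as in Ref. [6]. For signs $b_0,b_1$ we have $|\cos\phi\,b_0+i\sin\phi\,b_1|=1$. Put $Z=\mathrm{Tr}_B[(\cos\phi\,B_0+i\sin\phi\,B_1)\rho]$. If $G$ heralds a local table, it follows that

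$$\big|\mathrm{Tr}[G\,Z^{\otimes n}]\big|\le\mathrm{Tr}[G\,R^{\otimes n}]. \tag{B1}$$

By Eq. (6) there are $\phi$ and vectors $u,w$ with

$$\langle u|R|u\rangle=\langle w|R|w\rangle=1,\qquad\langle u|Z|w\rangle=\kappa_B.$$

Let $\chi_\theta=u^{\otimes n}+e^{i\theta}w^{\otimes n}$. If Eq. (B1) held for all effects proportional to $|\chi_\theta\rangle\langle\chi_\theta|$, then

$$\kappa_B^n=\left|\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-i\theta}\langle\chi_\theta|Z^{\otimes n}|\chi_\theta\rangle\right|\le\int_0^{2\pi}\frac{d\theta}{2\pi}\langle\chi_\theta|R^{\otimes n}|\chi_\theta\rangle=2 .$$

This fails for $n>\ln2/\ln\kappa_B$. ∎

*Proof of Lemma 2(b).*

*Step 1: a virtual qubit.* Let the witness act on an auxiliary qubit, and define the two-qubit operator

$$\omega=\sum_{b,y}F_{b|y}\otimes\eta_{b|y}.$$

For a Hermitian two-qubit operator $\tau$ and $G\ge0$ on $m$ central qubits, put $\tau[G]=\mathrm{Tr}_K[(\mathbb 1\otimes G)\tau^{\otimes m}]$. Call $\tau$ *$m$-safe* if every $\tau[G]$ is a nonnegative combination of $m$-qubit product states.

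If $p_G=\sum_{\boldsymbol\lambda}\mu(\boldsymbol\lambda)\prod_iD_{\lambda_i}$ with $\mu\ge0$, then

$$\omega[G]=\sum_{\boldsymbol\lambda}\mu(\boldsymbol\lambda)\,F_{\lambda_1}\otimes\cdots\otimes F_{\lambda_m}.$$

Hence $\omega$ is $m$-safe whenever $m$ sources herald only local tables.

*Step 2: two rules.* First, if $\tau$ is $m$-safe, so is any average of its conjugates by product unitaries. To see this, expand the $m$th tensor power of the average. In each term the unitaries only rotate $G$ and the individual auxiliary qubits.

Second, let $V=|0\rangle\langle00|+|1\rangle\langle11|$. If $\tau$ is $2m$-safe, then

$$\tau'=(V\otimes V)\,\tau^{\otimes2}\,(V\otimes V)^\dagger$$

is $m$-safe, where one $V$ acts on the auxiliary pair and the other on the central pair. The central $V$ is absorbed in $G$, and the auxiliary $V$ preserves product vectors across different pairs. The matrix $\tau'$ is the entrywise square of $\tau$.

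*Step 3: twirling.* We may assume that $\omega$ is 1-safe, since otherwise $n=1$ suffices. Averaging over $U\otimes U$ gives

$$\tfrac14\Big(t\,\mathbb 1-s\sum_j\sigma_j\otimes\sigma_j\Big),\qquad t=\mathrm{Tr}\,\omega .$$

Being 1-safe, this operator is nonnegative on product vectors, so $|s|\le t$. The average preserves the trace against the swap operator, which for $\omega$ equals $-\delta$. Thus $(t-3s)/2=-\delta$, and in particular $t>0$.

Normalize $t=1$, so that $s=\frac13+\frac23\delta\le1$. Conjugating the central qubit by $\sigma_2$ gives the state

$$\tau_s=s\,\Phi^++(1-s)\,\mathbb 1/4,$$

where $\Phi^+$ projects on $(|00\rangle+|11\rangle)/\sqrt2$.

*Step 4: recurrence.* We apply the purification step of Ref. [20]. After normalization, the entrywise square of $\tau_s$ has

$$\langle\sigma_3\sigma_3\rangle=\frac{2s}{1+s^2},\qquad\langle\sigma_1\sigma_1\rangle=-\langle\sigma_2\sigma_2\rangle=\frac{2s^2}{1+s^2}.$$

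Averaging over $U\otimes\bar U$ gives $\tau_{s'}$ with $s'=(2s+4s^2)/(3+3s^2)$, that is,

$$s'-\tfrac13=\frac{1+s}{1+s^2}\,\big(s-\tfrac13\big).$$

On $[1/3,1/\sqrt3]$ the prefactor exceeds $2^{1/5}$. So $s$ exceeds $1/\sqrt3$ after a least number $r$ of rounds. If $r\ge1$, then

$$2^{(r-1)/5}\,\tfrac23\delta\le\tfrac1{\sqrt3}-\tfrac13<\tfrac14 ,$$

which gives $2^{r+1}\le4(3/8)^5\delta^{-5}<\delta^{-5}$.

*Step 5: swapping.* If $\omega$ were $2^{r+1}$-safe, Step 2 would make some $\tau_s$ with $s>1/\sqrt3$ 2-safe. But $\tau_s[\Phi^+]=\tau_{s^2}/4$ is entangled for $s^2>1/3$. Hence $n=2^{r+1}$ sources herald a nonlocal table. ∎

## Appendix C: Proofs of Theorems 2 and 4

*Proof of Theorem 2.*

*Step 1: necessity.* In (i), if no dichotomic pair steers, Lemma 1 gives an $n$-local model.

For the states (2), let $\Pi$ be a rank-two projector whose range contains the support of $\mathrm{Tr}_B|\psi\rangle\langle\psi|$. Then

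$$\rho_v=\Pi\rho_v\Pi+\tfrac{1-v}8\,\mathbb 1_B\otimes(\mathbb 1-\Pi).$$

The second term is a product operator, so its assemblages are unsteerable. If $B$ cannot steer the range of $\Pi$, Lemma 1 applies again.

*Step 2: the star.* For sufficiency, apply Lemma 2(a) in case (i), and Lemma 2(b) to the projected assemblage in case (ii). We obtain $n$ and an effect $G$ on $(AC)^{\otimes n}$ that heralds a nonlocal table. Since local tables form a closed set, the table remains nonlocal when $\rho$ is replaced by any sufficiently close state $\rho'$.

*Step 3: helper sources.* Let $\xi\propto\mathrm{Tr}_B[E\rho]$ be distillable. Add $m$ helper sources for each of the $n$ sources, and let their end nodes measure $\{E,\mathbb 1-E\}$ for every setting.

For large $m$, distillation followed by teleportation gives a channel $\Lambda$ that uses only local operations and classical communication between Alice and Charlie. It maps $\rho\otimes\xi^{\otimes m}$ to such a state $\rho'$, with both $A$ and $C$ in Alice's hands. Therefore $G'=(\Lambda^\dagger)^{\otimes n}(G)$, together with the outcome $E$ at all helper end nodes, heralds a nonlocal table of the other $n$ end nodes.

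*Step 4: removing the communication.* The channel $\Lambda^{\otimes n}$ has product Kraus operators $X_j\otimes Y_j$, and $G$ acts on Alice's output only. Hence

$$G'=\sum_jX_j^\dagger GX_j\otimes Y_j^\dagger Y_j .$$

The table is linear in $G'$, and local tables form a convex cone. So one term of this sum heralds a nonlocal table. Rescale its two factors to effects $G_A$ and $G_C$. Let Alice measure $\{G_A,\mathbb 1-G_A\}$ and Charlie $\{G_C,\mathbb 1-G_C\}$.

If the table of all $n(m+1)$ end nodes for this outcome were local, fixing the settings and outcomes of the helpers would leave a local table. It is therefore nonlocal, and the closed network is Bell nonlocal. ∎

*Proof of Theorem 4.* The open network is a star with $K=C$. Lemma 2(b) gives (a)⇒(c) and the bound on $n$. Bell nonlocality implies network nonlocality, which is (c)⇒(b). Lemma 1 gives (b)⇒(a). ∎

## Appendix D: The examples

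*Proof of Corollary 1.*

*Step 1: the value of $\kappa$.* Write $|\psi\rangle=c_0|0\rangle_B|\phi_0\rangle+c_1|1\rangle_B|\phi_1\rangle$ in Schmidt form, with $c_0\ge c_1>0$. Put

$$\nu=\frac{1-v}{4v},\qquad p=\frac{c_0^2}{c_0^2+\nu},\qquad q=\frac{c_1^2}{c_1^2+\nu}.$$

The operators $\widetilde\sigma_j$ are supported on the span of $\phi_0,\phi_1$. There they equal $\sqrt{pq}\,\sigma_1$, $-\sqrt{pq}\,\sigma_2$ and $\mathrm{diag}(p,-q)$.

With $a_j=|u_jw_j|$ and the best phases, the sum in Eq. (7) is

$$2pq+(pa_0+qa_1)^2-2pq\,(a_0^2+a_1^2).$$

We have $a_0+a_1\le1$, with equality when $|u_j|=|w_j|$. The quadratic part is homogeneous and nonnegative at $a_0=a_1$, so the maximum is attained on $a_0+a_1=1$. With $z=a_0-a_1$,

$$4\kappa^2=\max_{|z|\le1}\Big[\big(p+q+(p-q)z\big)^2+4pq\,(1-z^2)\Big].$$

For $q\le p\le3q$ this function is concave. Its stationary point $z=(p^2-q^2)/[4pq-(p-q)^2]$ lies in $[0,1]$, and

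$$\kappa^2=\frac{8p^2q^2}{4pq-(p-q)^2}.$$

*Step 2: two settings.* For GHZ, $p=q=2v/(1+v)$ and $\kappa=2\sqrt2\,v/(1+v)$. So $\kappa>1$ exactly for $v>1/(2\sqrt2-1)$.

For $W$, $c_0^2=2/3$ and $p\le2q$. Then $8/\kappa^2=4+18\nu+\frac{63}4\nu^2$. So $\kappa>1$ exactly for $\nu<4/21$, that is, for $v>21/37$.

*Step 3: the states are linked.* For GHZ, projecting $B$ on $|+\rangle$ leaves $\tau_v$, which is entangled for $v>1/3$. For $W$, projecting $B$ on $|0\rangle$ leaves an unnormalized state whose partial transpose has the eigenvalue $(1-v)/8-v/3$. This is negative for $v>3/11$. Theorem 2(i) gives the two-setting thresholds, and below them Lemma 1 applies whether or not the state is linked.

*Step 4: any settings.* Projecting the noisy GHZ state on the span of $|00\rangle,|11\rangle$ of $AC$ leaves $\tau_s$ with $s=2v/(1+v)$. This state is steerable by finitely many projective measurements for $s>1/2$ [13]. It is unsteerable by all POVMs for $s\le1/2$ [21]. Since $s>1/2$ means $v>1/3$, the claim follows from Theorem 2(ii) and, for $v\le1/3$, from Step 1 of its proof. ∎

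*Derivation of Eq. (8).* Take $B_0=\sigma_1$, $B_1=\sigma_2$ and $\phi=\pi/4$. Then

$$Z=\frac v{\sqrt2}\,|11\rangle\langle00|,\qquad R=\tfrac14\,\mathrm{diag}(1+v,\,1-v,\,1-v,\,1+v).$$

Let both central nodes obtain $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$. The left-hand side of Eq. (B1) is $\frac14(v/\sqrt2)^n$, and the right-hand side is $\frac12\,4^{-n}[(1+v)^n+(1-v)^n]$. Their comparison is Eq. (8).

*Proof of Proposition 1.* For $\rho_*$ the $\widetilde\sigma_j$ are, up to a sign, Pauli matrices on the span of $|00\rangle,|11\rangle$, and they vanish elsewhere. So $\kappa=\sqrt2$, and Lemma 2(a) applies.

The partial transpose on $C$ moves the GHZ coherence to the span of $|01\rangle,|10\rangle$. Treating this span as a qubit, its block in $6\rho_*^{T_C}$ is

$$\tfrac12(\mathbb 1+\sigma_1\otimes\sigma_1)+\tfrac12(\mathbb 1-\sigma_2\otimes\sigma_2),$$

which is separable. The remaining block is diagonal. Hence $\rho_*^{T_C}$ is separable across $B|AC$, its assemblages are unsteerable, and Lemma 1 applies. ∎

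*The open network.* Let $\sigma(\gamma)=\cos\gamma\,\sigma_1+\sin\gamma\,\sigma_2$. The end nodes measure $A_\alpha=\sigma(\alpha)$ and $B_\beta=\sigma(\beta)$ with $\alpha,\beta\in\{0,\pi/3,2\pi/3\}$. For noisy GHZ,

$$\tfrac19\sum_{\alpha,\beta}\langle A_\alpha B_\beta\,\sigma(-\alpha-\beta)\rangle=v.$$

Under Eq. (1) this is at most $\frac19\max|\sum_\alpha a_\alpha e^{i\alpha}|\,|\sum_\beta b_\beta e^{i\beta}|=4/9$, where $a_\alpha,b_\beta=\pm1$.

For $v\le1/2$, traceless observables give $|\langle M\rangle|\le4v\le2$. If one observable is $\pm\mathbb 1$, condition on the other measurement of that party. Then $M$ becomes a CHSH expression on a two-qubit pure state with white noise and visibility $v$, which is again at most 2.

## Appendix E: Proofs of Theorems 3 and 5

*Step 1: upper bounds.* Let $\Xi_j^{(i)}=\mathrm{Tr}_{\rm end}[U_j^{(i)}\rho_i]$. The signs $f_0,f_1$ correspond to central operators of norm at most one. Hence

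$$|I|\le\prod_i\|\Xi_0^{(i)}\|_1,\qquad |J|\le\prod_i\|\Xi_1^{(i)}\|_1 .$$

As in Refs. [4,5], we use $\prod_ix_i^{1/n}+\prod_iy_i^{1/n}\le\prod_i(x_i+y_i)^{1/n}$ for nonnegative numbers. It gives

$$|I|^{1/n}+|J|^{1/n}\le\prod_i\big(\|\Xi_0^{(i)}\|_1+\|\Xi_1^{(i)}\|_1\big)^{1/n}.$$

In the open network $M=2(U_0C_1+U_1C_0)$. Choosing $C_1=\operatorname{sgn}\Xi_0$ and $C_0=\operatorname{sgn}\Xi_1$ shows that each bracket is at most $\mathcal M(\rho_i)/2$. In the closed network the same choice on $AC$ bounds it by $\mathcal C(\rho_i)/2$.

*Step 2: one measurement for two signs.* We use an unsharp joint measurement of the kind introduced by Busch [22]. For Hermitian $H_0,H_1$ with $H_j^2=\mathbb 1$, the operators

$$G_{g_0g_1}=\tfrac1{16}\big(\sqrt2+g_0H_0+g_1H_1\big)^2,\qquad g_0,g_1=\pm1,$$

are positive and sum to $\mathbb 1$. They satisfy $\sum g_j\,G_{g_0g_1}=H_j/\sqrt2$.

*Step 3: lower bounds.* By multilinearity, the optimal observables for $\mathcal M$ and $\mathcal S$ can be taken to square to one.

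In the open network Charlie applies Step 2 with $H_0=C_1^{\otimes n}$ and $H_1=C_0^{\otimes n}$, and sets $f_j=g_j$. Then

$$I=\langle U_0C_1\rangle^n/\sqrt2,\qquad J=\langle U_1C_0\rangle^n/\sqrt2 ,$$

which gives the lower bound in Eq. (9). For GHZ sources, Ref. [1, Theorem 4] gives the maxima $2$ and $2^{1-1/(2n)}$ for even and odd $n$. Its upper bounds extend to POVMs by dilation. This proves the statement on attainment.

In the closed network,

$$M+M'=2C_1(A_0U_0+A_1U_1)+2C_0(A_1U_0-A_0U_1).$$

One of the two terms has mean value at least $\mathcal S/2$ in modulus. After relabeling, $|\langle A_0U_0C\rangle|+|\langle A_1U_1C\rangle|\ge\mathcal S/4$ for a single observable $C$. Alice applies Step 2 with $H_j=A_j^{\otimes n}$. Charlie measures $C^{\otimes n}$, and $f_j$ is the product of $g_j$ with his result. This gives the lower bound in Eq. (10).

*Step 4: the parity bound.* Dilate all measurements with local ancillas, which keeps the sources independent. Then $f_0,f_1$ are commuting operators that square to one. Each end node has $U_0U_1=-U_1U_0$ and $U_0^2+U_1^2=\mathbb 1$. Put

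$$P=f_0\bigotimes_iU_0^{(i)},\qquad Q=f_1\bigotimes_iU_1^{(i)},\qquad p_i=\big\langle (U_0^{(i)})^2\big\rangle .$$

By independence, $p:=\langle P^2\rangle=\prod_ip_i$ and $q:=\langle Q^2\rangle=\prod_i(1-p_i)$. The inequality of arithmetic and geometric means gives $p^{1/n}+q^{1/n}\le1$.

Write $|I|=\alpha\sqrt p$ and $|J|=\beta\sqrt q$ with $0\le\alpha,\beta\le1$, taking $\alpha=0$ if $p=0$ and $\beta=0$ if $q=0$. By the Cauchy–Schwarz inequality,

$$|I|^{1/n}+|J|^{1/n}\le\sqrt{p^{1/n}+q^{1/n}}\,\sqrt{\alpha^{2/n}+\beta^{2/n}}\le\sqrt{\alpha^{2/n}+\beta^{2/n}}\le\sqrt2 .$$

For odd $n$, $P$ and $Q$ anticommute. Hence for all real $x,y$,

$$(xI+yJ)^2\le\langle(xP+yQ)^2\rangle=x^2p+y^2q .$$

Taking $x=I/p$ and $y=J/q$, with zero in place of an undefined ratio, gives $\alpha^2+\beta^2\le1$. Concavity of $t^{1/n}$ then yields $\alpha^{2/n}+\beta^{2/n}\le2^{1-1/n}$, which proves the odd bound. ∎
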